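# Characteristic functions and the Beurling–Lax–Halmos property: a short proof by graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Luo, Tsikalas and Zhou proved that a kernel $L$ admits a characteristic function through a kernel $K$ if and only if every shift-invariant subspace of vector-valued $\mathcal H_L$ is the range of an inner multiplier from vector-valued $\mathcal H_K$. We give a short, self-contained proof that needs fewer hypotheses. For any invariant subspace $\mathcal M$ and $t\ne0$, the graph $\{(f,tz_1f):f\in\mathcal M\}$ is a subspace to which the definition of a characteristic function applies directly, and we let $t\to0$. A second graph argument proves the accompanying Agler-type characterization without "strong admissibility".

## 1. Introduction

### The theorem

Let
$$K(z,w)=\sum_{\alpha\in\mathbb Z_+^d}k_\alpha z^\alpha\bar w^\alpha,\qquad L(z,w)=\sum_{\alpha\in\mathbb Z_+^d}l_\alpha z^\alpha\bar w^\alpha$$
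be kernels on the unit ball $\mathbb B_d$, with nonnegative coefficients and $k_0=l_0=1$. Let $\mathcal H_K$ and $\mathcal H_L$ be their Hilbert spaces, and put $K_w=K(\cdot,w)$ and $L_w=L(\cdot,w)$. Near the origin, write $1/L=\sum c_\alpha z^\alpha\bar w^\alpha$.

A commuting $d$-tuple $T$ of bounded operators on a separable Hilbert space $H$ is a *$1/L$-contraction* if $\sum c_\alpha T^\alpha T^{*\alpha}$ converges strongly to a positive operator. Let $\Delta_T$ be the positive square root of this operator and let $\mathcal D_T=\overline{\operatorname{ran}}\,\Delta_T$. The tuple is *pure* if $\sum l_\alpha T^\alpha\Delta_T^2T^{*\alpha}=I$ strongly. Equivalently,
$$V_T:H\to\mathcal H_L\otimes\mathcal D_T,\qquad V_Th=\sum_\alpha l_\alpha z^\alpha\,\Delta_TT^{*\alpha}h,$$
is an isometry.

A multiplier $\Phi$ is *inner* if $M_\Phi$ is a partial isometry. A subspace of $\mathcal H_L\otimes\mathcal E$ is *invariant* if it is closed and invariant under multiplication by $z_1,\dots,z_d$. Following [GLTZ], the pair $(K,L)$ is *admissible* if:

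- **(A1)** $K$ has no zeros.
- **(A2)** $M_z$ is bounded on $\mathcal H_L$ and is a $1/L$-contraction.
- **(A3)** $M_z$ is bounded on $\mathcal H_K$.
- **(A4)** For each $z$, $L(z,w)/\|L_w\|\to0$ as $w\to\partial\mathbb B_d$.

**Theorem A.** *Assume (A1) and (A2). The following are equivalent.*

**(a)** *$L$ admits a characteristic function through $K$. That is, for every pure $1/L$-contraction $T$ there are a Hilbert space $\mathcal F$ and a multiplier $\Phi$ from $\mathcal H_K\otimes\mathcal F$ to $\mathcal H_L\otimes\mathcal D_T$ with $I-V_TV_T^*=M_\Phi M_\Phi^*$.*

**(b)** *For every separable Hilbert space $\mathcal E$, every invariant subspace of $\mathcal H_L\otimes\mathcal E$ is the range of an inner multiplier from some space $\mathcal H_K\otimes\mathcal F$.*

### Previous work

Property (b) was proved by McCullough and Trent [MT] when $K=L$ is a complete Pick kernel, and by Clouâtre, Hartz and Schillo [CHS] when $K$ is a complete Pick factor of $L$. Bhattacharyya and Jindal [BJ1, BJ2] introduced (a) and established it in the corresponding unitarily invariant settings.

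For admissible pairs, Theorem A is the main theorem of Gu, Luo, Tsikalas and Zhou [GLTZ, Theorem 1.1]. Theirs is the only earlier proof I know. To deduce (b) from (a) for a subspace $\mathcal M$, it takes four steps.

1. It introduces the closed span $\mathcal E_0$ of all values of functions in $\mathcal M^\perp$, shows that the values at the origin already span $\mathcal E_0$, and splits $\mathcal H_L\otimes\mathcal E_0^\perp$ off from $\mathcal M$.
2. It identifies the remaining summand with some $\ker V_T^*$.
3. It proves separately that $L/K$ is a positive kernel, by applying the scalar case to $\{f:f(\lambda)=0\}$ and sending $\lambda$ to the boundary. This uses (A4).
4. It constructs a second multiplier for the summand removed in Step 1 and assembles a block multiplier. The case $\mathcal M=\mathcal H_L\otimes\mathcal E$ is treated separately.

### What is new

We keep the computation in Step 2, but only for subspaces that contain no nonzero constant function. Steps 1, 3 and 4 are replaced by one observation:

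> For $t\neq0$, the graph $\{(f,tz_1f):f\in\mathcal M\}$ contains no nonzero constant function, and it tends to $\mathcal M\oplus0$ as $t\to0$.

Every $\mathcal M$ is then treated in the same way, with no decomposition and no boundary argument. Hypotheses (A3) and (A4) are never used. Section 2 is the entire proof, including the standard facts it relies on.

Section 3 is an independent complement. It proves the following.

**Theorem B.** *Assume (A1), and that $M_z$ is bounded on $\mathcal H_L$. Then (b) is equivalent to:*

**(c)** *There are Hilbert spaces $\mathcal F,\mathcal G$, a holomorphic function $Q:\mathbb B_d\to\mathcal B(\mathcal G,\mathbb C)$, and a contractive multiplier $\Theta$ from $\mathcal H_L\otimes\mathcal F$ to $\mathcal H_L\otimes\mathcal G$ such that*
$$\frac1{K(z,w)}=Q(z)\big[I-\Theta(z)\Theta(w)^*\big]Q(w)^*.$$

Thus (a) and (c) are equivalent under (A1) and (A2). In [GLTZ, Theorem 1.2] this equivalence is obtained for *strongly* admissible pairs. These satisfy further conditions, including a condition on the Taylor spectrum, analytic continuation of $1/K$ across the boundary, and positivity of $L(z,w)/L(r_nz,r_nw)$ for some $r_n\uparrow1$. The proof there quotes a theorem of Luo, McCullough and Tsikalas [LMT], which covers more general domains and uses dilation theory and the hereditary functional calculus. We need neither those conditions nor those tools.

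## 2. Proof of Theorem A

Call a closed subspace $\mathcal M\subset\mathcal H_L\otimes\mathcal E$ *representable* if it is the range of an inner multiplier from some $\mathcal H_K\otimes\mathcal F$. Equivalently, $P_{\mathcal M}=M_\Phi M_\Phi^*$ for some multiplier $\Phi$. Since $I-V_TV_T^*$ is the projection onto $\ker V_T^*$, condition (a) says that every $\ker V_T^*$ is representable.

The reproducing kernel $L_{\mathcal M}$ of $\mathcal M$ is given by
$$\langle L_{\mathcal M}(z,w)e,e'\rangle=\langle P_{\mathcal M}(L_we),L_ze'\rangle .$$
We write $\succeq0$ for positive semidefiniteness of a kernel. The first lemma is standard; compare [CHS].

**Lemma 1.** *$\mathcal M$ is representable if and only if $L_{\mathcal M}/K\succeq0$.*

*Proof.* Every multiplier satisfies $M_\Phi^*(L_we)=K_w\Phi(w)^*e$. So $P_{\mathcal M}=M_\Phi M_\Phi^*$ gives
$$L_{\mathcal M}(z,w)/K(z,w)=\Phi(z)\Phi(w)^*\succeq0.$$
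Conversely, if $L_{\mathcal M}/K\succeq0$, then, like every positive kernel, it factors as $\Phi(z)\Phi(w)^*$ for some function $\Phi:\mathbb B_d\to\mathcal B(\mathcal F,\mathcal E)$. The vectors $K_w\Phi(w)^*e$ have the same inner products as the vectors $P_{\mathcal M}(L_we)$. Hence $X(L_we)=K_w\Phi(w)^*e$ defines a bounded operator with $X^*X=P_{\mathcal M}$. The reproducing property gives $X^*=M_\Phi$. ∎

The second lemma is the model computation of [GLTZ], in the only case we need.

**Lemma 2.** *Assume (a), and let $\mathcal E$ be separable. If an invariant subspace $\mathcal M\subset\mathcal H_L\otimes\mathcal E$ contains no nonzero constant function, then it is representable.*

*Proof.* Let $S=M_z\otimes I_{\mathcal E}$, and let $C:f\mapsto f(0)$ be the orthogonal projection onto the constant functions. Since $M_z$ is bounded, all monomials lie in $\mathcal H_L$. They form an orthogonal basis with $\|z^\alpha\|^2=1/l_\alpha$. So $S^{*\alpha}(z^\beta e)$ equals $(l_{\beta-\alpha}/l_\beta)z^{\beta-\alpha}e$ if $\alpha\le\beta$, and $0$ otherwise. It follows that
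$$\sum_\alpha c_\alpha S^\alpha S^{*\alpha}=C,\qquad \sum_\alpha l_\alpha S^\alpha CS^{*\alpha}=I. \tag{1}$$
Indeed, the first series converges strongly by (A2), because tensoring with $I_{\mathcal E}$ preserves strong convergence of the uniformly bounded partial sums. Its value on $z^\beta e$ is given by $\sum_{\alpha\le\beta}c_\alpha l_{\beta-\alpha}=\delta_{\beta,0}$. The terms of the second series are the projections onto the spaces $z^\alpha\mathcal E$.

Put $\mathcal N=\mathcal M^\perp$ and $T=P_{\mathcal N}S|_{\mathcal N}$. By invariance, $T^{*\alpha}=S^{*\alpha}|_{\mathcal N}$ and $T^\alpha P_{\mathcal N}=P_{\mathcal N}S^\alpha$. Compressing (1) to $\mathcal N$ shows that $T$ is a pure $1/L$-contraction with $\Delta_T^2=P_{\mathcal N}C|_{\mathcal N}$. Therefore
$$W\Delta_Th=h(0)\qquad(h\in\mathcal N)$$
defines an isometry $W:\mathcal D_T\to\mathcal E$. A vector orthogonal to its range is, as a constant function, orthogonal to $\mathcal N$. It therefore lies in $\mathcal M$ and is zero. So $W$ is unitary. By the second identity in (1),
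$$(I\otimes W)V_Th=\sum_\alpha l_\alpha z^\alpha\,(S^{*\alpha}h)(0)=h\qquad(h\in\mathcal N).$$
Thus the unitary $I\otimes W$ maps $\operatorname{ran}V_T$ onto $\mathcal N$, and hence $\ker V_T^*$ onto $\mathcal M$. If $\Phi$ is given by (a), then $W\Phi$ is inner with range $\mathcal M$. ∎

**Proof that (a) implies (b).** Let $\mathcal M\subset\mathcal H_L\otimes\mathcal E$ be any invariant subspace. For real $t$ define
$$J_t:\mathcal M\to\mathcal H_L\otimes(\mathcal E\oplus\mathcal E),\qquad J_tf=(f,\,tz_1f).$$
The map $J_t$ is bounded below and intertwines the shifts, so its range $\mathcal M_t$ is an invariant subspace. The projection $P_{\mathcal M_t}=J_t(J_t^*J_t)^{-1}J_t^*$ is norm continuous in $t$.

If $t\ne0$, then $\mathcal M_t$ contains no nonzero constant, since $f$ and $z_1f$ are both constant only when $f=0$. By Lemmas 2 and 1,
$$L_{\mathcal M_t}/K\succeq0\qquad(t\neq0).$$
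As $t\to0$, the kernel $L_{\mathcal M_t}$ converges pointwise to $L_{\mathcal M_0}=L_{\mathcal M}\oplus0$. Hence $L_{\mathcal M}/K\succeq0$, and $\mathcal M$ is representable by Lemma 1. ∎

**Proof that (b) implies (a).** Since $V_T^*(z^\alpha e)=T^\alpha\Delta_Te$, we have $V_T^*(M_{z_i}\otimes I)=T_iV_T^*$. So $\ker V_T^*$ is invariant, and it is representable by (b). ∎

**Remark.** Dropping (A4) enlarges the class of kernels covered. On the disc, take
$$K(z,w)=L(z,w)=\sum_{n\ge0}(n+1)^{-2}(z\bar w)^n.$$
Then (A1) holds because $|K-1|\le\pi^2/6-1<1$, and $M_z$ is bounded. The coefficients are log-convex, so $c_n\le0$ for $n\ge1$ by Kaluza's lemma [AM, Chapter 7]. The partial sums of $\sum c_nM_z^nM_z^{*n}$ are therefore diagonal operators decreasing to $C$, which gives (A2). But (A4) fails, since $L(0,w)/\|L_w\|\ge\sqrt6/\pi$.

## 3. Complement: proof of Theorem B

From Section 2 we use only Lemma 1, which does not need (A2).

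### (c) implies (b)

This direction is known; compare [LMT, Section 3]. Let $\mathcal M$ be invariant and let $\varphi$ be a scalar multiplier of $\mathcal H_L$. The Fejér means $p_n$ of the homogeneous expansion of $\varphi$ are polynomials converging pointwise to $\varphi$. They are averages of the rotations $\varphi(e^{i\theta}z)$, so their multiplier norms are at most that of $\varphi$. For $f\in\mathcal M$ it follows that $p_nf\to\varphi f$ weakly, so $\varphi f\in\mathcal M$.

Applying this to the matrix entries of $\Theta$, we see that $I_{\mathcal E}\otimes\Theta$ multiplies $\mathcal M\otimes\mathcal F$ contractively into $\mathcal M\otimes\mathcal G$. Testing the adjoint on kernel functions gives
$$L_{\mathcal M}(z,w)\otimes\big[I-\Theta(z)\Theta(w)^*\big]\succeq0.$$
Multiplying by $I\otimes Q(z)$ on the left and $I\otimes Q(w)^*$ on the right gives $L_{\mathcal M}/K\succeq0$. Now apply Lemma 1. ∎

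### (b) implies (c)

We combine a graph construction with the duality method of Sarason [S], which was developed for families of invariant subspaces in, among other works, [DH, HR]. We use one standard consequence of trace duality:

> A weak-∗ continuous functional of norm less than $1$ on a weak-∗ closed subspace of $\mathcal B(H)$ has the form $X\mapsto\langle(X\otimes I)x,y\rangle$, where $x,y\in H\otimes\ell^2$ have norm at most $1$.

**Reduction.** By (A1), $1/K$ is holomorphic in $(z,\bar w)$ on $\mathbb B_d\times\mathbb B_d$. Its Taylor series $\sum a_\alpha z^\alpha\bar w^\alpha$ has real coefficients and converges absolutely and locally uniformly there. Put $a_\alpha^\pm=\max(\pm a_\alpha,0)$ and $\mathcal G=\ell^2(\mathbb Z_+^d)$. The rows with entries
$$Q_\alpha(z)=\sqrt{a_\alpha^+}\,z^\alpha,\qquad R_\alpha(z)=\sqrt{a_\alpha^-}\,z^\alpha$$
are holomorphic maps $Q,R:\mathbb B_d\to\mathcal B(\mathcal G,\mathbb C)$, and
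$$1/K(z,w)=Q(z)Q(w)^*-R(z)R(w)^*. \tag{2}$$
So it suffices to show that $R=Q\Theta$ for some contractive multiplier $\Theta$ of $\mathcal H_L\otimes\mathcal G$.

**Separation.** Suppose there is no such $\Theta$. The multipliers of $\mathcal H_L\otimes\mathcal G$ form a weak-∗ closed space of operators. Hence the convex balanced set $\{Q\Theta:\|M_\Theta\|\le1\}$ is compact in the topology on row-valued functions generated by the evaluations $F\mapsto F(w)\xi$. The Hahn–Banach theorem gives $w_1,\dots,w_n\in\mathbb B_d$ and $\xi_1,\dots,\xi_n\in\mathcal G$ such that $\omega(F)=\sum_iF(w_i)\xi_i$ satisfies
$$\sup_{\|M_\Theta\|\le1}|\omega(Q\Theta)|<1<|\omega(R)|. \tag{3}$$
By trace duality, $\omega(Q\Theta)=\langle(M_\Theta\otimes I)x,y\rangle$ for all multipliers $\Theta$, with $\|x\|,\|y\|\le1$. In the coordinates of $\mathcal G$, write $x=(x_\beta)$ and $y=(y_\alpha)$, where $x_\beta,y_\alpha\in\mathcal H_L\otimes\ell^2$.

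Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$. Define three square-summable families in $\mathcal H_L\otimes\mathbb C^n$, the first consisting of constant functions:
$$u_\beta=\sum_i\xi_{i,\beta}\,e_i,\qquad q_\alpha=\sum_i\overline{Q_\alpha(w_i)}\,L_{w_i}e_i,\qquad r_\alpha=\sum_i\overline{R_\alpha(w_i)}\,L_{w_i}e_i.$$
Then $\omega(R)=\sum_\beta\langle u_\beta,r_\beta\rangle$. Taking $\Theta$ with a polynomial $p$ in position $(\alpha,\beta)$ and zeros elsewhere gives
$$\langle px_\beta,y_\alpha\rangle=\sum_iQ_\alpha(w_i)\,p(w_i)\,\xi_{i,\beta}=\langle pu_\beta,q_\alpha\rangle. \tag{4}$$

**The graph.** Fix $t>0$. Let $\mathcal M\subset\mathcal H_L\otimes(\ell^2\oplus\mathbb C^n)$ be the invariant subspace generated by the vectors $(x_\beta,tu_\beta)$. By (4), each $(ty_\alpha,-q_\alpha)$ is orthogonal to $\mathcal M$. Therefore
$$\sum_\alpha\|P_{\mathcal M}(0,q_\alpha)\|^2=\sum_\alpha\|P_{\mathcal M}(ty_\alpha,0)\|^2\le t^2.$$
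By (b), Lemma 1 and (2),
$$0\le\sum_{i,j}\frac{\langle L_{\mathcal M}(w_i,w_j)(0,e_j),(0,e_i)\rangle}{K(w_i,w_j)}=\sum_\alpha\|P_{\mathcal M}(0,q_\alpha)\|^2-\sum_\beta\|P_{\mathcal M}(0,r_\beta)\|^2.$$
Hence $\sum_\beta\|P_{\mathcal M}(0,r_\beta)\|^2\le t^2$. Since $(x_\beta,tu_\beta)\in\mathcal M$, the Cauchy–Schwarz inequality gives
$$t\,|\omega(R)|=\Big|\sum_\beta\big\langle(x_\beta,tu_\beta),\,P_{\mathcal M}(0,r_\beta)\big\rangle\Big|\le t\,\Big(1+t^2\sum_\beta\|u_\beta\|^2\Big)^{1/2}.$$
Dividing by $t$ and letting $t\to0$ yields $|\omega(R)|\le1$. This contradicts (3). ∎
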